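\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label={(\arabic*)}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\newtheorem{con}[thm]{Construction}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RCA}{\mathbf{RCA}_0}
\newcommand{\ACA}{\mathbf{ACA}_0}
\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\sr}{\mathsf{s}}
\newcommand{\ca}{\mathsf{c}}
\newcommand{\rng}{\operatorname{rng}}
\title{Reverse mathematics of connected components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
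\noindent
We study the reverse mathematics of the existence of connected components. We prove that, over $\RCA$, the statement that every nonempty closed subset of $\R^3$ has a connected component is equivalent to $\Sigma^0_2$ determinacy. The same holds for countable second countable (CSC) spaces, and already for the Hausdorff ones. So this elementary fact of topology is provable in none of the Big Five systems. We also construct an effectively closed subset of $\R^3$ in which lying outside a given component is a complete $\Sigma^1_1$ inductive property. Finally, we show that for CSC spaces the existence of quasi-components is equivalent to $\Pi^1_1$ comprehension, and the existence of maximal continuum-connected subsets is equivalent to $\Pi^1_2$ comprehension.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}
In this work we determine which axioms are needed to prove that a space has connected components. For countable graphs the answer is arithmetic comprehension, by Hirst \cite{Hirst}. Gura, Hirst and Mummert \cite{GHM} showed that the existence of a single component is just as strong. We will see that the topological theorem is much stronger, even for closed subsets of Euclidean space.

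One setting for general topology in second order arithmetic is given by the countable second countable (CSC) spaces of Dorais \cite{Dorais}. Genovesi \cite{Gen} analysed the main characterization theorems for regular CSC spaces and found equivalents of $\ACA$, $\mathbf{ATR}_0$ and $\Pi^1_1\text{-}\mathbf{CA}_0$. In the same paper he answered a question of Chan by proving that connectedness of CSC spaces is a universal $\Pi^1_1$ property. That theorem is our starting point. The textbook construction of the component of a point takes the union of all connected sets containing it, and this is a $\Sigma^1_2$ definition. A more economical construction passes to the quasi-component of the point, then to its quasi-component in that subspace, and so on transfinitely. This is a monotone $\Sigma^1_1$ inductive definition.

In the first part we prove that every monotone $\Sigma^1_1$ inductive definition can be simulated by a component. Tanaka \cite{Tan91} showed that the axiom of such definitions is equivalent to the determinacy of $\Sigma^0_2$ games. We obtain that each of the following is equivalent to $\Sigma^0_2$ determinacy over $\RCA$ (Theorem~\ref{main}):
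\begin{itemize}
\item Every nonempty closed subset of $\R^3$ has a connected component.
\item Every nonempty $T_2$ CSC space has a connected component.
\end{itemize}
The strength of $\Sigma^0_2$ determinacy lies strictly between $\Pi^1_1$ transfinite recursion and $\Pi^1_2$ comprehension (see \cite{Tan90,Tan91,MT}).

Few theorems from outside logic are known to need more than $\Pi^1_1$ comprehension. Mummert and Simpson \cite{MS} proved that a metrization theorem for MF spaces is equivalent to $\Pi^1_2$ comprehension over $\Pi^1_1\text{-}\mathbf{CA}_0$. Ko{\l}odziejczyk and Michalewski \cite{KM} related Rabin's decidability theorem to the determinacy of Boolean combinations of $\Sigma^0_2$ sets. Tanaka \cite{Tan89} showed that the Ramsey property of analytic sets is at the level considered here. We know of no earlier theorem of elementary topology at this level. On the descriptive side, the closest work is that of Debs and Saint Raymond \cite{DSR} on the complexity of connectedness in Polish spaces.

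In the second part we consider the two other classical ways of dividing a space into connected pieces (see \cite[\S\S46--47]{Kur}). For CSC spaces, the existence of quasi-components is equivalent to $\Pi^1_1$ comprehension. The existence of constituants, which are the maximal sets in which any two points are joined by a continuum, is equivalent to $\Pi^1_2$ comprehension. Both equivalences hold over $\RCA$.

\part{Components and $\Sigma^0_2$ determinacy}
In this part we first put $\Sigma^1_1$ inductive definitions in a convenient form and use them to construct components. We then prove the reversal for a simple combinatorial notion of connectedness, and transfer it to CSC spaces and to $\R^3$.

\section{Notation}
Finite objects are identified with their codes, and $\langle\cdot,\cdot\rangle$ is an injective pairing function. For finite sequences, $|\sigma|$ is the length of $\sigma$, $\sigma\sqsubseteq\tau$ means that $\tau$ extends $\sigma$, and $\sigma^\frown i$ is $\sigma$ followed by $i$. We write $f|_k$ for the sequence of the first $k$ values of $f$. Two points are \emph{on the same side} of a set $A$ if both belong to $A$ or neither does. Formulas may have parameters unless we say otherwise.

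\section{Reverse mathematics}
We refer to \cite{Simp} for the usual systems. We use that over $\RCA$ arithmetic comprehension is equivalent to the existence of ranges of injections \cite[Lemma III.1.3]{Simp}, and that it follows from open determinacy \cite[Section V.8]{Simp}.

\begin{defin}
A \emph{$\Sigma^1_1$ operator} is a $\Sigma^1_1$ formula in the variables $n$ and $Y$, which we write as $n\in\Gamma(Y)$. It is \emph{monotone} if $Y\subseteq Y'$ implies $\Gamma(Y)\subseteq\Gamma(Y')$. A set $P$ is \emph{$\Gamma$-closed} if $\Gamma(P)\subseteq P$. The scheme $\LFP$ says that every monotone $\Sigma^1_1$ operator has a $\Gamma$-closed set which is contained in all $\Gamma$-closed sets.

An \emph{iteration} of $\Gamma$ is a set $F$ with a prewellordering $\preceq$ such that $F_{\preceq x}=\Gamma(F_{\prec x})$ for all $x\in F$. Here $F_{\preceq x}=\{u\in F:u\preceq x\}$, and $F_{\prec x}$ is defined in the same way. The scheme $\MI$ says that every monotone $\Sigma^1_1$ operator has an iteration whose field $F$ is $\Gamma$-closed.
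\end{defin}

\begin{thm}\label{tanaka}\textbf{(Tanaka \cite{Tan91})}
Over $\ACA$, $\MI$ is equivalent to the determinacy of all $\Sigma^0_2$ games on $\N$.
\end{thm}

\begin{defin}
A \emph{labelling} is a partial function $\ell$ from $\N\times\N^{<\N}$ to $\N\cup\{\bot\}$. For $Y\subseteq\N$ we put
\[
n\in\Gamma_\ell(Y)\iff\exists f\;\forall k\;\big(\ell(n,f|_k)\text{ is undefined or belongs to }Y\big).
\]
The symbol $\bot$ belongs to no subset of $\N$.
\end{defin}

\begin{lemma}\label{normal}
$\ACA$ proves that every monotone $\Sigma^1_1$ operator is of the form $\Gamma_\ell$.
\end{lemma}
\begin{proof}
By monotonicity and the Kleene normal form \cite[Section V.1]{Simp}, there is a bounded formula $\theta$ such that $n\in\Gamma(Y)$ if and only if there are $Z\subseteq Y$ and $g$ with $\forall k\,\theta(n,Z|_k,g|_k)$. Code $Z$ and $g$ by $f(i)=2g(i)+Z(i)$. Suppose that $\sigma$ has length $k$ and codes the pair $(\zeta,\gamma)$. Put $\ell(n,\sigma)=\bot$ if $\theta(n,\zeta,\gamma)$ fails. Otherwise put $\ell(n,\sigma)=k-1$ if $k>0$ and $\zeta(k-1)=1$, and leave $\ell(n,\sigma)$ undefined in the remaining case.
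\end{proof}

A component will give us a least closed set, whereas $\MI$ also asks for the stages. These can be recovered by the stage comparison argument of Moschovakis \cite{Mos74}; see Sato \cite{Sato} for a similar use of it in weak theories. We include the proof in the form we need.

\begin{prop}\label{stages}
Over $\ACA$, the schemes $\LFP$ and $\MI$ are equivalent.
\end{prop}
\begin{proof}
By transfinite induction, the field of an iteration is contained in every $\Gamma$-closed set. So $\MI$ implies $\LFP$.

Assume $\LFP$. Applying it to operators that do not depend on $Y$ gives $\Pi^1_1$ comprehension. Hence $\Gamma(Y)$ always exists, and least closed sets are fixed points. Fix $\Gamma=\Gamma_\ell$. Let $(S,E)$ be the least pair of sets closed under the following monotone $\Sigma^1_1$ rules, in which $R_z=\{x:(x,z,\emptyset)\in E\}$:
\begin{itemize}
\item $(x,z)\in S$ if $x\in\Gamma(R_z)$.
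\item $(x,y,\sigma)\in E$ if $\ell(y,\sigma)=\bot$, or $\ell(y,\sigma)=z$ for some $z$ with $(x,z)\in S$, or $(x,y,\sigma^\frown i)\in E$ for all $i$.
\end{itemize}
Put $Z_x=\{z:(x,z)\notin S\}=\{z:x\notin\Gamma(R_z)\}$. We claim that
\begin{equation}\label{compare}
x\in R_y\iff y\notin\Gamma(Z_x).
\end{equation}
If $(x,y,\emptyset)\notin E$, we can build $f$ with $(x,y,f|_k)\notin E$ for all $k$, and $f$ witnesses $y\in\Gamma(Z_x)$. Conversely, if $f$ witnesses $y\in\Gamma(Z_x)$, then deleting all triples $(x,y,f|_k)$ from $E$ leaves a closed pair. By minimality $(x,y,\emptyset)\notin E$. This proves \eqref{compare}.

Let $(F,\preceq)$ be any iteration. We show by transfinite induction on $x\in F$ that
\[
\text{(a) } R_x=F_{\prec x},\qquad\qquad\text{(b) } x\in R_y\text{ for all }y\notin F_{\preceq x}.
\]
By (b) for the elements below $x$, we have $F_{\prec x}\subseteq R_z$ for every $z\notin F_{\prec x}$. This gives one inclusion of (a). It also gives $x\in\Gamma(R_z)$ for all such $z$, that is, $Z_x\subseteq F_{\prec x}$. Thus $\Gamma(Z_x)\subseteq F_{\preceq x}$, and (b) follows from \eqref{compare}. Now let $u\notin F_{\prec x}$. For $z\prec x$ we have $u\notin F_{\preceq z}=\Gamma(R_z)$. So $F_{\prec x}\subseteq Z_u$ and $x\in\Gamma(Z_u)$. By \eqref{compare}, $u\notin R_x$, which completes (a).

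By (a), two iterations $F,F'$ have the same initial segment up to any common element. If there were $u\in F\setminus F'$ and $v\in F'\setminus F$, then (b) and (a) would give $u\in R_v\subseteq F'$. So one iteration is an initial segment of the other. Again by (a), $y$ belongs to some iteration if and only if $y\in\Gamma(R_y)$ and the relation ``$u\preceq v$ if $v\notin R_u$'' makes $\Gamma(R_y)$ an iteration. Therefore the union $F^*$ of all iterations exists by $\Pi^1_1$ comprehension, and it is an iteration. If $\Gamma(F^*)\setminus F^*$ were nonempty, putting it on top of $F^*$ would give a longer iteration. So $F^*$ is $\Gamma$-closed.
\end{proof}

\section{Connected sets}
In this section we define components in our two settings and prove that they exist, assuming $\LFP$.

\begin{defin}\textbf{(Dorais \cite{Dorais})}
A \emph{CSC space} is a set $X\subseteq\N$ with a sequence $(U_i)_{i\in\N}$ of basic open sets covering $X$, and a function which assigns to $x\in U_i\cap U_j$ the index of a basic neighborhood of $x$ contained in $U_i\cap U_j$. This function will be evident in our constructions, and we omit it.
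\end{defin}

\begin{defin}
Let $X$ be a CSC space and $A\subseteq C\subseteq X$. We say that $A$ is \emph{clopen in $C$} if every $z\in C$ has a basic neighborhood $U$ such that all points of $U\cap C$ are on the same side of $A$. The set $C$ is \emph{connected} if only $\emptyset$ and $C$ are clopen in $C$. A \emph{component} of $X$ is a maximal connected subset.
\end{defin}

\begin{defin}
As usual, an open subset of $\R^d$ is coded by a sequence of open rational boxes, and a closed set is the complement of an open set. A closed set is \emph{connected} if, whenever it is covered by two disjoint open sets, it is contained in one of them. A \emph{component} of a closed set $F$ is a maximal closed connected subset of $F$.
\end{defin}

\begin{obs}\label{basic}
In both settings $\RCA$ proves that singletons are connected and that the union of two connected sets with a common point is connected. So a component of a nonempty space is nonempty, and it contains every connected set that meets it. $\RCA$ also proves that segments are connected, by bisection. By Urysohn's lemma \cite[Section II.7]{Simp}, a connected closed subset of $\R^d$ is not the union of two disjoint nonempty closed sets.
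\end{obs}

\begin{prop}\label{upperCSC}
$\ACA+\LFP$ proves that every CSC space has an equivalence relation whose classes are its components.
\end{prop}
\begin{proof}
For $R\subseteq X^2$ let $C_x(R)=\{z\in X:(x,z)\notin R\}$. Put $(x,y)\in\Gamma(R)$ if there is $A\subseteq X$ such that $y\in A$, $x\notin A$, and $A\cap C_x(R)$ is clopen in $C_x(R)$. This is a monotone $\Sigma^1_1$ operator. Let $R$ be the least $\Gamma$-closed set and write $C_x=C_x(R)$.

If $D$ is connected and $x\in D$, then $R\setminus(\{x\}\times D)$ is still $\Gamma$-closed, since no set clopen in $D$ separates $x$ from a point of $D$. Hence $D\subseteq C_x$, and in particular $x\in C_x$. If $A$ is clopen in $C_x$ and $x\notin A$, then any $y\in A$ would satisfy $(x,y)\in\Gamma(R)\subseteq R$. So $A$ is empty. Thus $C_x$ is the largest connected set containing $x$, and $X^2\setminus R$ is the required relation.
\end{proof}

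\begin{prop}\label{upperR}
$\ACA+\LFP$ proves that every point of a closed set $F\subseteq\R^d$ belongs to a component of $F$.
\end{prop}
\begin{proof}
Fix $x\in F$. For a set $R$ of boxes let $F_R=F\setminus\bigcup R$. Put a box $B$ in $\Gamma(R)$ if there are sets of boxes $U,V$ such that $B\in U$, $x\in\bigcup V$, no box of $U$ meets a box of $V$, and $F_R\subseteq\bigcup(U\cup V)$. The last condition is arithmetical, by the Heine--Borel theorem applied to each cube $[-k,k]^d$. So $\Gamma$ is a monotone $\Sigma^1_1$ operator. Let $R$ be the least $\Gamma$-closed set.

Let $D\subseteq F$ be closed and connected with $x\in D$. The set $P$ of boxes disjoint from $D$ exists, again by Heine--Borel, and $D\subseteq F_P$. If $U,V$ witness $B\in\Gamma(P)$, then $D\subseteq\bigcup V$, so $B\in P$. Hence $R\subseteq P$ and $D\subseteq F_R$. In particular $x\in F_R$.

Finally, suppose that $F_R$ is covered by disjoint open sets $\bigcup U$ and $\bigcup V$, with $x\in\bigcup V$. Every box of $U$ is in $\Gamma(R)\subseteq R$, so $F_R\subseteq\bigcup V$. Thus $F_R$ is connected.
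\end{proof}

\section{Convergence systems}
This section contains the main construction. We work in $\ACA$ throughout.

\begin{defin}
A \emph{convergence system} is a set $V\subseteq\N$ of vertices together with a family of \emph{arrows}
\[
(v^j_i)_{i\in\N}\to z^j\qquad(j\in J\subseteq\N).
\]
The \emph{terms} $v^j_i$ and the \emph{limit} $z^j$ are vertices. The system is \emph{injective} if the terms of each arrow are pairwise distinct.

A set $A\subseteq D\subseteq V$ is \emph{clopen in $D$} if, for each $j$ with $z^j\in D$ and for all but finitely many $i$ with $v^j_i\in D$, the vertices $v^j_i$ and $z^j$ are on the same side of $A$. Connected sets and components are defined from this as before. Again, a component contains every connected set that meets it.
\end{defin}

We attach a convergence system to each labelling. It is helpful to think of every vertex $\nu$ as one end of a circuit, whose other end is a vertex $a(\nu)$. The circuit offers two routes between its ends.

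The first route is an infinite series of smaller circuits. It is broken as soon as one of them is broken, as in the proof in \cite{Gen} that connectedness is $\Pi^1_1$ universal. The second route is a sequence of vertices converging to both ends. It cannot be cut while these vertices are present, but each of them stays in the component only if a circuit of its own holds. This route is modelled on the classical example of two parallel lines approached by nested rectangles \cite{SS}, in which a quasi-component is not connected.

\begin{con}\label{system}
Let $\ell$ be a labelling, and put $\ell(\bot,\sigma)=\bot$ for all $\sigma$. We generate a forest of \emph{nodes}. Each node $\nu$ has a \emph{state} $(n,\sigma)\in(\N\cup\{\bot\})\times\N^{<\N}$. It also has an \emph{anchor} $a(\nu)$, which is either a node or an additional vertex $o$. The \emph{label} of $\nu$ is $\ell(n,\sigma)$, if this is defined.
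\begin{enumerate}
\item For each $n\in\N$ there is a \emph{root} $\rt_n$, with state $(n,\emptyset)$ and anchor $o$.
\item A node $\nu$ with state $(n,\sigma)$ has \emph{series children} $\sr_i(\nu)$ for $i\in\N$, with states $(n,\sigma^\frown i)$. The anchor of $\sr_0(\nu)$ is $a(\nu)$, and the anchor of $\sr_{i+1}(\nu)$ is $\sr_i(\nu)$.
\item A node $\nu$ with label $m$ also has \emph{call children} $\ca_i(\nu)$ for $i\in\N$. They all have state $(m,\emptyset)$ and anchor $a(\nu)$.
\end{enumerate}
The vertices of the system $V(\ell)$ are $o$ and the nodes. Each node $\nu$ \emph{owns} the arrow
\[
(\sr_i(\nu))_i\to\nu,
\]
and, if it has a label, the two arrows
\[
(\ca_i(\nu))_i\to\nu,\qquad\qquad(\ca_i(\nu))_i\to a(\nu).
\]
There are no other arrows. The system is injective and computable from $\ell$. We write $V_\mu$ for the set consisting of the node $\mu$ and all its descendants.
\end{con}

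\begin{obs}\label{anchors}
By induction on the depth of $\rho$ we have:
\begin{enumerate}
\item If $\rho\in V_\mu$, then $a(\rho)\in V_\mu\cup\{a(\mu)\}$.
\item If $a(\rho)\neq o$, then $a(\rho)$ is a series child $\sr_i(\nu)$, and $\rho\in V_{\sr_{i+1}(\nu)}$.
\end{enumerate}
\end{obs}

\begin{lemma}\label{connect}
If $P$ is $\Gamma_\ell$-closed, then some connected subset of $V(\ell)$ contains $o$ and all roots $\rt_n$ with $n\notin P$.
\end{lemma}
\begin{proof}
Say that a node \emph{stops} if it has a label and this label is not in $P$. Let $D$ be generated from $o$ and the roots $\rt_n$ with $n\notin P$ as follows. If $\nu\in D$ stops, add all its call children. If it does not, add all its series children. By induction, a node $\nu\in D$ with state $(n,\sigma)$ has the following properties: $a(\nu)\in D$, $n\notin P$, and $\ell(n,\tau)$ is undefined or in $P$ for every proper initial segment $\tau$ of $\sigma$.

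Let $A$ be clopen in $D$. Call a node $\nu\in D$ \emph{cut} if $\nu$ and $a(\nu)$ are on different sides of $A$. A node that stops is not cut, because its call children lie in $D$ and converge to both $\nu$ and $a(\nu)$. A cut node $\nu$ has a cut series child. Otherwise all the $\sr_i(\nu)$ would be on the side of $a(\nu)$, and they converge to $\nu$.

Suppose that some node with state $(n,\sigma)$ is cut. Passing repeatedly to the first cut series child, we get an $f$ extending $\sigma$ such that every $\ell(n,f|_k)$ is undefined or in $P$. Then $n\neq\bot$ and $n\in\Gamma_\ell(P)\subseteq P$, a contradiction. So no node is cut. By induction on the depth, and along each sequence of series children, every node of $D$ is on the same side as $o$. Thus $D$ is connected.
\end{proof}

The next lemma says that a call child cannot be connected to $o$ by a route outside its own circuit.

\begin{lemma}\label{transfer}
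Let $C$ be a component of $V(\ell)$ containing $o$. If $C$ contains a call child $\mu$ with state $(m,\emptyset)$, where $m\in\N$, then $\rt_m\in C$.
\end{lemma}
\begin{proof}
The nodes $\mu$ and $\rt_m$ have the same state. So there is a bijection
\[
\phi:V_\mu\cup\{a(\mu)\}\to V_{\rt_m}\cup\{o\}
\]
which sends $\mu$ to $\rt_m$ and $a(\mu)$ to $o$, and preserves children and anchors. It carries the arrows owned by nodes of $V_\mu$ to those owned by nodes of $V_{\rt_m}$. Let $D=\phi[C\cap V_\mu]\cup\{o\}$. Since $\rt_m\in D$, it suffices to show that $D$ is connected.

Let $A'$ be clopen in $D$ with $o\notin A'$, and let $A=\phi^{-1}[A']\subseteq C\cap V_\mu$. We check that $A$ is clopen in $C$. For an arrow owned by a node of $V_\mu$, the required condition is transferred from $A'$ by $\phi$.

Consider an arrow owned by a node $\nu\notin V_\mu$. At most one of its terms, namely $\mu$, lies in $V_\mu$. So it is enough to see that its limit, which is $\nu$ or $a(\nu)$, is outside $V_\mu$. Suppose that $a(\nu)\in V_\mu$. By Observation~\ref{anchors}(2), $a(\nu)$ is a series child $\sr_i(\nu')$ and $\nu\in V_{\sr_{i+1}(\nu')}$. As $\mu$ is not a series child, we have $\nu'\in V_\mu$. Hence $\nu\in V_\mu$, a contradiction.

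So $A$ is clopen in $C$ and omits $o$. Therefore $A$ and $A'$ are empty.
\end{proof}

\begin{lemma}\label{cut}
Given $n\in\N$ and $f:\N\to\N$, put $\nu_0=\rt_n$ and $\nu_{k+1}=\sr_{f(k)}(\nu_k)$. Let
\[
B=\{\nu_k:k\in\N\}\;\cup\bigcup_{k\in\N,\ i>f(k)}V_{\sr_i(\nu_k)}.
\]
If a set $C\subseteq V(\ell)$ contains no call child of any $\nu_k$, then $B\cap C$ is clopen in $C$.
\end{lemma}
\begin{proof}
We examine the arrows owned by a node $\nu$.

\textbf{Case 1:} $\nu=\nu_k$. Then $\nu$ and almost all its series children are in $B$. The other arrows owned by $\nu$ have no terms in $C$.

\textbf{Case 2:} $\nu\in V_{\sr_i(\nu_k)}$ with $i>f(k)$. Then $\nu$ and all its children are in $B$. By Observation~\ref{anchors}(1), $a(\nu)$ is in $V_{\sr_i(\nu_k)}$ or is equal to $\sr_{i-1}(\nu_k)$. In both cases $a(\nu)\in B$.

\textbf{Case 3:} $\nu\notin B$. The set $B$ is closed under taking parents, so no child of $\nu$ is in $B$. Moreover, whenever a series child $\sr_i(\nu')$ is in $B$, we have $V_{\sr_{i+1}(\nu')}\subseteq B$. By Observation~\ref{anchors}(2), it follows that $a(\nu)\notin B$.

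In every case the condition for being clopen holds.
\end{proof}

\begin{thm}\label{core}
$\ACA$ proves that if $C$ is a component of $V(\ell)$ containing $o$, then $Y=\{n:\rt_n\notin C\}$ is the least $\Gamma_\ell$-closed set.
\end{thm}
\begin{proof}
By Lemma~\ref{connect}, $Y$ is contained in every $\Gamma_\ell$-closed set. Suppose that $f$ witnesses $n\in\Gamma_\ell(Y)$, and define $\nu_k$ and $B$ as in Lemma~\ref{cut}. The state of $\nu_k$ is $(n,f|_k)$, so its label, if it has one, is in $Y$. By Lemma~\ref{transfer}, no call child of $\nu_k$ is in $C$. Hence $B\cap C$ is clopen in $C$. It omits $o$, so it is empty. Since $\rt_n\in B$, we get $n\in Y$.
\end{proof}

To dispense with the base point we attach a new copy of the system to every vertex. A similar device is used for graphs in \cite{GHM}.

\begin{cor}\label{anycomp}
Over $\ACA$, if every nonempty injective convergence system has a component, then $\LFP$ holds.
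\end{cor}
\begin{proof}
By Lemma~\ref{normal} and Theorem~\ref{core}, it suffices to find a component of $V=V(\ell)$ containing $o$. Let $V^+$ be the set of finite sequences of nodes. For $u\in V^+$ define $\iota_u:V\to V^+$ by $\iota_u(o)=u$ and $\iota_u(\nu)=u^\frown\nu$. The arrows of $V^+$ are the images of the arrows of $V$ under all the maps $\iota_u$. Let $C$ be a component of $V^+$, choose $u\in C$, and put $D=\iota_u^{-1}[C]$.

If $D'\subseteq V$ is connected and contains $o$, then $\iota_u[D']$ is connected and contains $u$. So $D'\subseteq D$. It remains to see that $D$ is connected. Let $A$ be clopen in $D$ with $o\notin A$. Let $A^+$ be the set of elements of $C$ that extend $u^\frown\nu$ for some $\nu\in A$. The arrows coming from $\iota_u$ satisfy the condition for $A^+$ to be clopen in $C$, because $A$ is clopen in $D$. For $u'\neq u$, all elements of $C\cap\iota_{u'}[V]$ are on the same side of $A^+$. So $A^+$ is clopen in $C$. It omits $u$, so $A^+$ and $A$ are empty.
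\end{proof}

\section{Hausdorff spaces and closed subsets of $\R^3$}
In this section we realize convergence systems as spaces. Each vertex is replaced by a connected set.

\begin{defin}\textbf{(Golomb \cite{Golomb})}
Let $G$ be the set of positive integers, with basic open sets $\{n:n\equiv c \pmod d\}$ for coprime $c$ and $d$.
\end{defin}

\begin{obs}
$\RCA$ proves that $G$ is $T_2$ and connected. Distinct points are separated modulo a large prime. Given basic sets with moduli $d$ and $d'$, every basic neighborhood of $dd'$ meets both of them, by the Chinese remainder theorem.

Let $p_0<p_1<\cdots$ be the odd primes, and put
\[
O(t,k)=\{n\in G: n\equiv1 \bmod p_i\text{ for }i<t,\quad n\equiv-1 \bmod p_i\text{ for }t\leq i\leq t+k\}.
\]
These sets are nonempty, open and decreasing in $k$. They are disjoint for different values of $t$. For fixed $t$, each $n$ has a neighborhood that misses $O(t,k)$ for all large $k$: take its class modulo a prime $p_i>n+1$ with $i\geq t$.
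\end{obs}

\begin{con}\label{hausdorff}
Given a convergence system $V$, let $X(V)$ consist of $V\times G$ and a new point $w_j$ for each arrow. The basic open sets are the sets $\{v\}\times U$, with $U$ basic in $G$, and the sets
\[
N(j,k)=\{w_j\}\cup\big(\{z^j\}\times O(2j,k)\big)\cup\bigcup_{i\geq k}\big(\{v^j_i\}\times O(2j+1,k)\big).
\]
By the properties of the sets $O(t,k)$, this is a $T_2$ CSC space. Define $\pi:X(V)\to V$ by $\pi(v,n)=v$ and $\pi(w_j)=z^j$. The fibres of $\pi$ are connected, since $w_j$ is in the closure of $\{z^j\}\times G$.
\end{con}

\begin{prop}\label{realCSC}
$\ACA$ proves that if $X(V)$ has a component, then so does $V$.
\end{prop}
\begin{proof}
Let $A\subseteq D\subseteq V$. A point $(v,n)$ has a neighborhood inside its own fibre. The fibres met by $N(j,k)$ are exactly those over $z^j$ and over the $v^j_i$ with $i\geq k$. Hence $A$ is clopen in $D$ if and only if $\pi^{-1}[A]$ is clopen in $\pi^{-1}[D]$. Every set clopen in $\pi^{-1}[D]$ is a union of fibres. So $D$ is connected if and only if $\pi^{-1}[D]$ is connected. A component of $X(V)$ is a union of fibres by Observation~\ref{basic}, and so its image is a component of $V$.
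\end{proof}

\begin{con}\label{space}
Let $V$ be an injective convergence system. We assign to the vertices the following pieces of $\R^3$, where the third coordinate is called the height.
\begin{enumerate}
\item To each vertex $v$ we assign its \emph{spine} $\{(v,0,h):h\geq0\}$.
\item For each arrow $j$, we assign to $z^j$ the ray $L_j=\{(j,1,h):h\geq0\}$ and the segment from $(j,1,\langle j,0\rangle)$ to $(z^j,0,\langle j,0\rangle)$.
\item For each arrow $j$ and each $i$, let $x=j+2^{-i-1}$ and $h=\langle j,i+1\rangle$. We assign to $v^j_i$ the segment from $(x,1,0)$ to $(x,1,h)$ and the segment from $(x,1,h)$ to $(v^j_i,0,h)$.
\end{enumerate}
Let $Z_v$ be the union of the pieces assigned to $v$. Let $Z_A=\bigcup_{v\in A}Z_v$ for $A\subseteq V$, and let $F(V)=Z_V$.
\end{con}

\begin{obs}\label{closure}
Any two points of $Z_v$ are joined by a polygonal path in $Z_v$. The vertical pieces lie on distinct lines in the planes $y=0$ and $y=1$. The horizontal pieces lie at distinct heights and meet these planes only at their endpoints. So the sets $Z_v$ are pairwise disjoint.

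A bounded set meets only finitely many spines and horizontal pieces, and it meets the vertical pieces of only finitely many arrows. The vertical pieces of arrow $j$ accumulate exactly on $L_j$. Therefore
\[
\overline{Z_A}=Z_A\cup\bigcup\{L_j: v^j_i\in A\text{ for infinitely many }i\}.
\]
In $\ACA$ this closed set is coded by the boxes that meet no piece of $Z_A$. In particular $F(V)$ is closed, and by injectivity so is each $Z_v$.
\end{obs}

\begin{prop}\label{realR}
$\ACA$ proves that if $V$ is injective and $F(V)$ has a component, then so does $V$.
\end{prop}
\begin{proof}
Let $C$ be a component of $F(V)$. It contains every $Z_v$ that it meets, so $C=Z_D$ for $D=\{v\in V:(v,0,0)\in C\}$.

Let $A$ be clopen in $D$. If infinitely many terms of arrow $j$ are in $A$, then $L_j\subseteq C$ because $C$ is closed. So $z^j\in D$, and hence $z^j\in A$. By Observation~\ref{closure}, $Z_A$ is closed, and the same argument applies to $Z_{D\setminus A}$. These two sets partition $C$, so one of them is empty. Thus $D$ is connected.

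Let $D'\supseteq D$ be connected. We show that $\overline{Z_{D'}}$ is connected. Suppose that it is covered by disjoint open sets $U$ and $U'$. Each $Z_v$ with $v\in D'$ lies in one of them. The points $(j+2^{-i-1},1,0)\in Z_{v^j_i}$ converge to $(j,1,0)\in Z_{z^j}$. So $\{v\in D':(v,0,0)\in U\}$ is clopen in $D'$. Hence $Z_{D'}$ lies in one of the two open sets, and its closure misses the other. By maximality $\overline{Z_{D'}}=C$, and so $D'=D$.
\end{proof}

It remains to lower the base theory to $\RCA$.

\begin{prop}\label{aca}
Over $\RCA$, each of the following implies arithmetic comprehension:
\begin{enumerate}
\item Every nonempty $T_2$ CSC space has a component.
\item Every nonempty closed subset of $\R^3$ has a component.
\end{enumerate}
\end{prop}
\begin{proof}
Let $f$ be an injection. Consider the graph on $\N^{<\N}$ which has, for each $j=\langle u,m\rangle$, an edge $j$ joining $u$ to $u^\frown f(m)$. If $n\in\rng(f)$, then $u$ and $u^\frown n$ are adjacent. If $n\notin\rng(f)$, then no edge leaves the computable set $E(u,n)$ of all extensions of $u^\frown n$.

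Assume (1). Regard edge $j$ as an arrow with limit $u$ and all terms equal to $u^\frown f(m)$. Construction~\ref{hausdorff} is computable for this system. A component $C$ of the resulting space contains $\{u\}\times G$ for some $u$. If $n=f(m)$, then $(\{u,u^\frown n\}\times G)\cup\{w_{\langle u,m\rangle}\}$ is connected. If $n\notin\rng(f)$, then $\pi^{-1}[E(u,n)]$ is clopen. So $n\in\rng(f)$ if and only if $(u^\frown n,1)\in C$.

Assume (2). Let $F$ consist of the spines of all vertices and, for each edge $j$ from $u$ to $u'$, the polygonal arc through $(u,0,j)$, $(u,1,j)$ and $(u',0,j)$. This family of pieces is computable and locally finite, so $F$ has a closed code. A component $C$ contains the spine of some $u$. If $n\in\rng(f)$, then it also contains the spine of $u^\frown n$. If $n\notin\rng(f)$, then the pieces belonging to $E(u,n)$ and the remaining pieces form two disjoint closed sets. So $n\in\rng(f)$ if and only if $(u^\frown n,0,0)\in C$. The latter condition is $\Pi^0_1$, so $\rng(f)$ exists by $\Delta^0_1$ comprehension.
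\end{proof}

\section{Summary Part I}
\begin{thm}\label{main}
Over $\RCA$ the following are equivalent:
\begin{enumerate}
\item $\Sigma^0_2$ determinacy.
\item Arithmetic comprehension together with $\LFP$.
\item Every CSC space has an equivalence relation whose classes are its components.
\item Every nonempty $T_2$ CSC space has a component.
\item For every $d$, every point of a closed set $F\subseteq\R^d$ belongs to a component of $F$.
\item Every nonempty closed subset of $\R^3$ has a component.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\leftrightarrow2)$ follows from Theorem~\ref{tanaka} and Proposition~\ref{stages}. $(2\to3)$ and $(2\to5)$ are Propositions~\ref{upperCSC} and~\ref{upperR}. $(3\to4)$ and $(5\to6)$ are immediate.

Assume (4) or (6). By Proposition~\ref{aca} we may work in $\ACA$. By Proposition~\ref{realCSC} or Proposition~\ref{realR}, every nonempty injective convergence system has a component. Corollary~\ref{anycomp} then gives (2).
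\end{proof}

\begin{obs}
In (4) we cannot replace $T_2$ by $T_3$. Over $\ACA$ every $T_3$ CSC space embeds in $\mathbb Q$ \cite{Gen}, so its components are singletons. In (6) the reversal uses only closed sets that are countable unions of segments and rays with rational endpoints.
\end{obs}

A set of numbers is \emph{$\Sigma^1_1$ inductive} if it is many-one reducible to the least closed set of a parameter-free monotone $\Sigma^1_1$ operator. By a theorem of Solovay (see \cite[Section 7C]{Mos80}), these are the sets of the form $\{n:\text{player I wins }G_n\}$ for a uniformly $\Sigma^0_2$ sequence of games $G_n$. There is a many-one complete such set.

\begin{cor}
There are an effectively closed set $F\subseteq\R^3$ and a rational point $x\in F$ such that the set of rational points outside the component of $x$ is complete $\Sigma^1_1$ inductive. There is also a computable $T_2$ CSC space with a component whose complement is complete $\Sigma^1_1$ inductive.
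\end{cor}
\begin{proof}
Take a parameter-free operator whose least closed set is complete. The labelling $\ell$ given by Lemma~\ref{normal} is computable. So $F(V(\ell))$ is effectively closed and $X(V(\ell))$ is computable. Consider the components of $(o,0,0)$ and of $(o,1)$ respectively. By Theorem~\ref{core} and the proofs of Propositions~\ref{realCSC} and~\ref{realR}, the least closed set reduces to their complements. The proofs of Propositions~\ref{upperCSC} and~\ref{upperR} show that these complements are $\Sigma^1_1$ inductive.
\end{proof}

\part{Quasi-components and constituants}
The quasi-component of a point contains its component, which in turn contains its constituant. In this part we show that for CSC spaces the logical strength increases at each of these steps.

\section{Quasi-components}
\begin{defin}
The \emph{quasi-component} of a point $x$ in a CSC space $X$ is the set of points that belong to every clopen subset of $X$ containing $x$.
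\end{defin}

The following is a variant of the theorem on connectedness in \cite{Gen}. Our construction yields it for $T_2$ spaces.

\begin{prop}\label{quasi}
Over $\RCA$ the following are equivalent:
\begin{enumerate}
\item $\Pi^1_1$ comprehension.
\item Every point of a CSC space has a quasi-component.
\item Every point of a $T_2$ CSC space has a quasi-component.
\end{enumerate}
\end{prop}
\begin{proof}
$(1\to2)$ holds because the definition is $\Pi^1_1$, and $(2\to3)$ is immediate.

Assume (3). The first half of the proof of Proposition~\ref{aca} works for quasi-components, so we have $\ACA$. Let $(T_n)_{n\in\N}$ be a sequence of trees. Put $\ell(n,\sigma)=\bot$ for $\sigma\notin T_n$, and leave $\ell$ undefined elsewhere. If $T_n$ is well-founded, then $\N\setminus\{n\}$ is $\Gamma_\ell$-closed, so by Lemma~\ref{connect} some connected set contains $o$ and $\rt_n$. If $f$ is a branch of $T_n$, then the nodes $\nu_k$ of Lemma~\ref{cut} have no call children, so $B$ is clopen in $V(\ell)$. Therefore $(\rt_n,1)$ lies in the quasi-component of $(o,1)$ in $X(V(\ell))$ if and only if $T_n$ is well-founded. This gives (1) by \cite[Lemma VI.1.1]{Simp}.
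\end{proof}

\section{$\Pi^1_2$ comprehension}
\begin{defin}
A subset of a CSC space is \emph{compact} if every cover of it by basic open sets has a finite subcover. A \emph{continuum} is a compact connected subset. A set $M$ is a \emph{semicontinuum} if any two of its points belong to a continuum contained in $M$. A \emph{constituant} is a maximal semicontinuum.
\end{defin}

\begin{obs}\label{const}
$\RCA$ proves that the union of two continua with a common point is a continuum. So if a constituant contains $x$, then it consists exactly of the points that lie in a common continuum with $x$. In a $T_2$ CSC space every nonempty continuum is a singleton, since compact $T_2$ spaces are regular. We therefore consider $T_1$ spaces.
\end{obs}

\begin{lemma}\label{Tone}
For a CSC space $X$, let $\widehat X=X\times\N$, with basic open sets $(U\times\N)\setminus E$ for $U$ basic in $X$ and $E$ finite. Then $\widehat X$ is $T_1$. $\ACA$ proves that $x$ and $y$ lie in a common continuum of $X$ if and only if $(x,0)$ and $(y,0)$ lie in a common continuum of $\widehat X$.
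\end{lemma}
\begin{proof}
The projection is continuous, so it maps continua to continua. Let $K\subseteq X$ be a continuum. Given a basic cover of $K\times\N$, finitely many of the sets $U$ involved cover $K$. The corresponding members of the cover miss only finitely many points of $K\times\N$, so $K\times\N$ is compact. Each fibre has the cofinite topology and is connected. So a set clopen in $K\times\N$ has the form $A\times\N$, where $A$ is clopen in $K$. Thus $K\times\N$ is connected.
\end{proof}

\begin{thm}\label{constituants}
Over $\RCA$ the following are equivalent:
\begin{enumerate}
\item $\Pi^1_2$ comprehension.
\item Every point of a CSC space belongs to a constituant.
\item Every point of a $T_1$ CSC space belongs to a constituant.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\to2)$ Being a continuum is $\Pi^1_1$. So the union of all continua containing a given point exists by $\Sigma^1_2$ comprehension, and it is a constituant. $(2\to3)$ is immediate.

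Assume (3). We first derive arithmetic comprehension. Given an injection $f$, let $X$ have isolated points $o$ and $n\in\N$, and further points $w_m$ whose only basic neighborhood is $\{w_m,o,f(m)\}$. If $n\notin\rng(f)$, then $\{n\}\times\N$ is clopen in $\widehat X$. If $n=f(m)$, then $\{w_m,o,n\}\times\N$ is a continuum. Indeed, every neighborhood of $(w_m,0)$ is cofinite in this set, and its nonempty relatively open subsets are infinite. So $\rng(f)$ is computable from the constituant of $(o,0)$.

We now work in $\ACA$. Let $\varphi(n)$ be a $\Sigma^1_2$ formula. By the Kleene normal form there are trees $T_n^Z$ such that
\[
\varphi(n)\iff\exists Z\in2^\N\;(T_n^Z\text{ is well-founded}),
\]
where whether $\sigma\in T_n^Z$ depends only on $n$, $\sigma$ and $Z|_{|\sigma|}$. We may assume that $\emptyset\in T^Z_n$. List $\N^{<\N}$ without repetitions as $\sigma_0,\sigma_1,\dots$ with $|\sigma_k|\leq k$. Write $[\sigma,m]$ for the set of sequences that extend $\sigma^\frown i$ for some $i\geq m$.

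Fix $n$. Call $\tau\in2^{<\N}$ \emph{active} if $\sigma_{|\tau|}\in T_n^Z$ for the $Z$ extending $\tau$. The space $X_n$ has points $c_\tau$ and $e_\tau$ for $\tau\in2^{<\N}$, and points $t_\sigma$ for $\sigma\in\N^{<\N}$. Its basic open sets are $\{e_\tau\}$, $\{c_\tau,e_\tau,e_{\tau^\frown0},e_{\tau^\frown1}\}$, and
\begin{align*}
W(\sigma,m)={}&\{t_\sigma\}\cup\{t_\rho:\rho\in[\sigma,m]\}\cup\{e_\tau:|\tau|\geq m\}\\
&\cup\{c_\tau:|\tau|\geq m,\text{ and }\tau\text{ is not active or }\sigma_{|\tau|}\in[\sigma,m]\}.
\end{align*}
These form a basis, because $W(\sigma,m)$ decreases with $m$ and contains $W(\rho,m)$ for every $\rho\in[\sigma,m]$. Let $X$ be the union of the spaces $X_n$, with all their isolated points $e_\emptyset$ identified to one point $o$. We claim that $\varphi(n)$ holds if and only if some continuum of $X$ contains $o$ and the point $t_\emptyset$ of $X_n$. By Lemma~\ref{Tone} and Observation~\ref{const}, $\{n:\varphi(n)\}$ is then computable from the constituant of $(o,0)$ in $\widehat X$.

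Suppose that $T^Z_n$ is well-founded, and let
\[
K=\{c_{Z|_k},e_{Z|_k}:k\in\N\}\cup\{t_\sigma:\sigma\in T_n^Z\}.
\]
The first set in this union is a connected chain, and every $t_\sigma$ is in its closure. So $K$ is connected. For compactness it suffices to find, for each infinite $I\subseteq K$, a point of $K$ all of whose neighborhoods contain infinitely many points of $I$. If $I$ contains infinitely many points $e_\tau$, or infinitely many $c_\tau$ with $\tau$ not active, take $t_\emptyset$. Otherwise
\[
I'=\{\sigma:t_\sigma\in I\}\cup\{\sigma_{|\tau|}:c_\tau\in I,\ \tau\text{ active}\}
\]
is an infinite subset of $T_n^Z$. By K\H onig's lemma, the tree generated by $I'$ has a node $\sigma$ with infinitely many immediate successors. Then $I'\cap[\sigma,m]$ is infinite for all $m$, and we take $t_\sigma$.

Conversely, let $K$ be a continuum containing $o$ and $t_\emptyset$. Let $S$ be the tree of all $\tau$ such that $c_{\tau'},e_{\tau'}\in K$ for every $\tau'\sqsubseteq\tau$. Suppose that $S$ is finite, and put
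\[
A=K\cap\big((X\setminus X_n)\cup\{o\}\cup\{c_\tau,e_{\tau^\frown0},e_{\tau^\frown1}:\tau\in S\}\big).
\]
This set is open in $K$. Its complement in $K$ is open too. Indeed, $W(\sigma,m)$ misses $A$ for large $m$, and if $c_\tau\in K$ and $\{c_\tau,e_\tau,e_{\tau^\frown0},e_{\tau^\frown1}\}$ meets $A$, then $\tau\in S$. As $o\in A$ and $t_\emptyset\notin A$, this is a contradiction. So $S$ is infinite and has a branch $Z$.

Suppose that $g$ is a branch of $T_n^Z$. Then $I=\{c_{Z|_k}:\sigma_k\text{ is an initial segment of }g\}$ is an infinite subset of $K$, and all its indices are active. For $m>g(|\sigma|)$ the set $W(\sigma,m)$ misses $I$. So every point of $X$ has a neighborhood containing at most one point of $I$, which contradicts the compactness of $K$. Hence $T_n^Z$ is well-founded and $\varphi(n)$ holds.
\end{proof}

\section{Summary Part II}
\begin{thm}
Over $\RCA$ we have the following equivalences for CSC spaces:
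\begin{enumerate}
\item The existence of quasi-components is equivalent to $\Pi^1_1$ comprehension (Proposition~\ref{quasi}).
\item The existence of components is equivalent to $\Sigma^0_2$ determinacy (Theorem~\ref{main}).
\item The existence of constituants is equivalent to $\Pi^1_2$ comprehension (Theorem~\ref{constituants}).
\end{enumerate}
\end{thm}

\begin{q}
Construction~\ref{space} uses the third dimension to keep the pieces apart. What is the strength of the existence of components for closed subsets of $\R^2$?
\end{q}

\begin{q}
The proof of Proposition~\ref{upperR} uses local compactness. What is the strength of the existence of components for closed subsets of arbitrary complete separable metric spaces?
\end{q}

\begin{q}
Suppose that all connected subsets of a CSC space have at most one point. Then iterating quasi-components along some well-order separates all its points. What is the strength of this statement?
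\end{q}

\end{document}
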